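\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Projection lemma}

\title{Counting two-dimensional threshold functions\\ by counting gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a self-contained proof, less than a page long, of the exact formula for the number of threshold functions on a rectangular grid. It rests on two facts: the directions that separate a given function form an arc, and $k$ distinct real numbers have $k-1$ gaps between them. It uses no convex hulls, tangent lines, duality or induction. We also derive the known asymptotics, with explicit error bounds, by summing one arithmetic progression.
\end{abstract}

\section{Introduction}

Let $P\subset\mathbb R^2$ be finite and nonempty. A function $f\colon P\to\{0,1\}$ is a \emph{threshold function} if there are reals $a,b,c$ with $(a,b)\ne(0,0)$ such that
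\[
f(x,y)=0\iff ax+by+c\le 0 .
\]
The two constant functions are threshold functions. For positive integers $m,n$, let $N(m,n)$ be the number of threshold functions on the grid $G=\{0,\dots,m\}\times\{0,\dots,n\}$. The main theorem of Alekseyev \cite[Theorem 3]{A} is the following.

\begin{theorem}\label{main}
For all positive integers $m,n$,
\[
N(m,n)=(2m+1)(2n+1)+1+4V(m,n),
\]
where
\[
V(m,n)=\sum_{\substack{1\le i\le m,\ 1\le j\le n\\ \gcd(i,j)=1}}(m+1-i)(n+1-j).
\]
\end{theorem}

The case $m=n=k-1$ counts the two-variable threshold functions of $k$-valued logic.

\paragraph{Known results.}
Alekseyev divides the functions into ``stable'' and ``unstable'' ones and counts each class by a long case analysis. The simplest published proof I know is older. Koplowitz, Lindenbaum and Bruckstein \cite{KLB} match the nonconstant threshold functions on $P$ with the ordered pairs of \emph{adjacent} points, meaning distinct points of $P$ with no point of $P$ between them. They count these pairs in a square grid, and Acketa and \v Zuni\'c \cite{AZ} treat rectangles. \v Zuni\'c \cite{Z} pointed out that parts of \cite{A} follow from earlier work. A recent account of the bijection, in terms of inner common tangents of convex hulls, is in \cite[\S\S2.2, 3]{ZZ}.

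For $m\ge n\ge2$, Alekseyev also proves
\begin{equation}\label{old}
N(m,n)=\frac6{\pi^2}m^2n^2+O(m^2n\log n),
\qquad
N(m,n)=c_nm^2+O(mn^3),
\end{equation}
where, with $\varphi$ denoting Euler's function,
\[
c_n=2\sum_{j=1}^n(n+1-j)\frac{\varphi(j)}j .
\]
Haukkanen and Merikoski \cite{HM} improved the first error term to $O(m^2n)$.

\paragraph{What is new.}
The contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}. It counts the threshold functions using only the \emph{sizes of the one-dimensional projections} of $P$. It never has to attach a function to a pair of points, or a pair of points to a function, and this removes the geometric work in \cite{A} and \cite{KLB}. I have not found this proof in the literature. Section~\ref{compare} lists the steps that it saves.

Section~\ref{asymp} gives a short proof of both estimates in \eqref{old}, with the smaller error terms $O(m^2n)$ and $O(mn^2)$. The first of these is the result of \cite{HM}.

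\paragraph{Credit for ideas.}
Projecting a point set onto a rotating line is classical; see Goodman and Pollack \cite{GP}. Corteel, R\'emond, Schaeffer and Thomas \cite{CRST} count the corner cuts of $\mathbb N^2$ of a fixed size through the rays that separate their open cones of normal vectors. Recovering the number of arcs in a family from the number covering each point is a one-dimensional case of counting by Euler characteristic, as in Baryshnikov and Ghrist \cite{BG}. No result from any of the cited papers is used in the proofs below.

\section{Proof of the exact formula}\label{proof}

For a vector $u$ on the unit circle $S^1$, let $u\cdot P=\{u\cdot p:p\in P\}\subset\mathbb R$. We have $|u\cdot P|=|P|$ except for the finitely many $u$ that are perpendicular to a difference of two distinct points of $P$.

\begin{lemma}
The number of nonconstant threshold functions on $P$ is
\[
\sum_{u\in S^1}\bigl(|P|-|u\cdot P|\bigr).
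\]
\end{lemma}

\begin{proof}
A nonconstant function $f$ is a threshold function exactly when the set
\[
I_f=\{u\in S^1:\ u\cdot p<u\cdot q\ \text{ whenever } f(p)=0,\ f(q)=1\}
\]
is nonempty. In that case $I_f$ is an open arc, being a finite intersection of open half-circles. We count these arcs, one for each $f$, by their starting points in the counterclockwise direction.

Every $u$ lies in exactly $|u\cdot P|-1$ arcs. Indeed, choosing $f$ with $u\in I_f$ means choosing a gap between consecutive elements of $u\cdot P$ and setting $f=0$ below it and $f=1$ above it.

Given $u$, choose $u'$ just after $u$, so that no arc has an endpoint in $(u,u']$ and $|u'\cdot P|=|P|$. The $|P|-1$ arcs that contain $u'$ are the $|u\cdot P|-1$ arcs that contain $u$, together with the arcs that start at $u$. Hence exactly $|P|-|u\cdot P|$ arcs start at $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
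Take $P=G$ and write $x_+=\max(x,0)$. A direction $u$ contributes to the sum only if it is perpendicular to a nonzero integer vector. Then $u=(-j,i)/\sqrt{i^2+j^2}$ for a unique $v=(i,j)\in\mathbb Z^2$ with $\gcd(i,j)=1$. The grid points with a given projection form a progression $p,p+v,\dots,p+kv$. So $|u\cdot G|$ counts the points that come last in their progression, and
\[
|G|-|u\cdot G|=\#\{p\in G:p+v\in G\}=(m+1-|i|)_+\,(n+1-|j|)_+ .
\]
The vectors $(\pm1,0)$ and $(0,\pm1)$ contribute $2m(n+1)+2n(m+1)$, and each open quadrant contributes $V(m,n)$. Adding the two constant functions gives
\[
N(m,n)=4mn+2m+2n+2+4V(m,n)=(2m+1)(2n+1)+1+4V(m,n).\qedhere
\]
\end{proof}

For example, the $3\times3$ grid has a projection of size $3$ in four directions, of size $5$ in four, of size $7$ in eight, and of size $9$ in all others. Thus $N(2,2)=2+4\cdot6+4\cdot4+8\cdot2=58$.

\section{Comparison with other proofs}\label{compare}

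A complete proof by the adjacent-pair bijection, in the form described in \cite{ZZ}, has four steps before any counting in the grid begins.
\begin{enumerate}
\item For an adjacent pair $(p,q)$, define a function by one rule off the line $pq$ and another rule on it. Tilt the line to show that this is a threshold function.
\item Show that the line $pq$ is an inner common tangent, of a prescribed orientation, to the convex hulls of the zeros and of the ones.
\item Show that two disjoint convex polygons, possibly degenerate, have such a tangent. Find on it an adjacent pair that gives back the function.
\item Show that the tangent and the pair are unique.
\end{enumerate}
The projection lemma replaces all four steps. Its only geometric input is that open half-circles intersect in an arc, and the rest is the subtraction
\[
(|P|-1)-(|u\cdot P|-1).
\]
Collinear points need no separate rule, since they only make $u\cdot P$ smaller. The final count of translates of a primitive vector is common to both proofs.

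Other standard methods also lead to the formula, but each needs an ingredient that is absent here. Passing to the dual arrangement needs a correspondence between functions and regions, and then a region count such as Euler's formula or Zaslavsky's theorem \cite{Za}. Adding one point at a time, as in \cite{C}, needs a criterion for a function to extend in both ways, a count of those functions, and an induction. A sweep through the circular sequence of permutations, as in \cite{GP}, needs a description of how the order changes at each tie.

The lemma is as general as the count in \cite{KLB}. A line containing $k\ge1$ points of $P$ contributes $k-1$ to $|P|-|u\cdot P|$ for each of its two unit normals, and it carries $2(k-1)$ ordered adjacent pairs. So, for every finite $P$, the sum in the lemma equals the number of ordered adjacent pairs. The bijection does give something more, namely an explicit encoding of each function, but Theorem~\ref{main} does not need it.

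\section{Asymptotics}\label{asymp}

\begin{theorem}\label{second}
Let $m,n\ge1$, and put $M=m+1$ and $L=n+1$. Then
\begin{equation}\label{bounds}
\bigl|N(m,n)-c_nM^2-2mL-2\bigr|\le\frac{nL^2}{4}
\qquad\text{and}\qquad
\Bigl|c_n-\frac{6}{\pi^2}L^2\Bigr|\le4L .
\end{equation}
In particular, uniformly for $m\ge n\ge 1$,
\[
N(m,n)=c_nm^2+O(mn^2)=\frac6{\pi^2}m^2n^2+O(m^2n).
\]
\end{theorem}

We use three textbook identities for the M\"obius function $\mu$:
\[
\sum_{d\mid k}\mu(d)=\begin{cases}1,&k=1,\\0,&k>1,\end{cases}
\qquad
\sum_{d\mid k}\frac{\mu(d)}d=\frac{\varphi(k)}k,
\qquad
\sum_{d\ge1}\frac{\mu(d)}{d^2}=\frac6{\pi^2}.
\]

\begin{proof}
For positive integers $X$ and $d$, let $T_d(X)=2\sum_{k\ge1}(X-kd)_+$. Write $X=qd+r$ with $0\le r<d$. Summing the progression gives
\begin{equation}\label{T}
T_d(X)=\frac{(X-r)(X+r-d)}{d}=\frac{X^2}d-X+e_d(X),
\qquad e_d(X)=\frac{r(d-r)}d .
\end{equation}
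Here $0\le e_d(X)\le d/4$. Also $e_d(X)\le r\le X$, so $0\le T_d(X)\le X^2/d$.

Since $T_d(X)$ is the sum of $2(X-j)$ over the positive multiples $j<X$ of $d$, exchanging the order of summation gives
\begin{equation}\label{mob}
\begin{gathered}
\sum_{d\le n}\mu(d)T_d(M)T_d(L)=4V(m,n),\\
\sum_{d\le n}\frac{\mu(d)}dT_d(L)=c_n,
\qquad
\sum_{d\le n}\mu(d)T_d(L)=2n .
\end{gathered}
\end{equation}
Substitute \eqref{T} for $T_d(M)$ in the first identity and use the other two:
\[
4V(m,n)=c_nM^2-2nM+\sum_{d\le n}\mu(d)e_d(M)T_d(L).
\]
Each term of the last sum has absolute value at most $(d/4)(L^2/d)=L^2/4$. Since
\[
(2m+1)(2n+1)+1-2nM=2mL+2,
\]
Theorem~\ref{main} gives the first bound in \eqref{bounds}.

Next substitute \eqref{T} in the identity for $c_n$ in \eqref{mob}:
\[
c_n=L^2\sum_{d\le n}\frac{\mu(d)}{d^2}
-L\sum_{d\le n}\frac{\mu(d)}d
+\sum_{d\le n}\mu(d)\frac{e_d(L)}d .
\]
The first term differs from $6L^2/\pi^2$ by at most $L^2\sum_{d>n}d^{-2}\le L^2/n\le2L$. The third has absolute value at most $n/4$. For the second, note that
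\[
\sum_{d\le n}\mu(d)\lfloor n/d\rfloor=\sum_{k\le n}\sum_{d\mid k}\mu(d)=1 .
\]
Removing the floors changes the left side by at most $n-1$, because the term $d=1$ is unchanged. Hence $\bigl|\sum_{d\le n}\mu(d)/d\bigr|\le1$. The total error is at most $2L+L+n/4\le4L$, which is the second bound in \eqref{bounds}.

Finally, that bound gives $c_n=6n^2/\pi^2+O(n)$. For $m\ge n$, each of $c_n(M^2-m^2)$, $2mL+2$ and $nL^2$ is $O(mn^2)$. Both asymptotic formulas follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} D. M. Acketa and J. D. \v Zuni\'c, On the number of linear partitions of the $(m,n)$-grid, \emph{Inform. Process. Lett.} 38 (1991), 163--168.

\bibitem{A} M. A. Alekseyev, On the number of two-dimensional threshold functions, \emph{SIAM J. Discrete Math.} 24 (2010), 1617--1631; arXiv:math/0602511.

\bibitem{BG} Y. Baryshnikov and R. Ghrist, Target enumeration via Euler characteristic integrals, \emph{SIAM J. Appl. Math.} 70 (2009), 825--844.

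\bibitem{CRST} S. Corteel, G. R\'emond, G. Schaeffer and H. Thomas, The number of plane corner cuts, \emph{Adv. in Appl. Math.} 23 (1999), 49--53.

\bibitem{C} T. M. Cover, Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition, \emph{IEEE Trans. Electron. Comput.} EC-14 (1965), 326--334.

\bibitem{GP} J. E. Goodman and R. Pollack, On the number of $k$-subsets of a set of $n$ points in the plane, \emph{J. Combin. Theory Ser. A} 36 (1984), 101--104.

\bibitem{HM} P. Haukkanen and J. K. Merikoski, Asymptotics of the number of threshold functions on a two-dimensional rectangular grid, \emph{Discrete Appl. Math.} 161 (2013), 13--18; arXiv:1110.3566.

\bibitem{KLB} J. Koplowitz, M. Lindenbaum and A. Bruckstein, The number of digital straight lines on an $N\times N$ grid, \emph{IEEE Trans. Inform. Theory} 36 (1990), 192--197.

\bibitem{ZZ} E. Zamaraeva and J. \v Zuni\'c, A characterization of 2-threshold functions via pairs of prime segments, arXiv:2007.03986.

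\bibitem{Za} T. Zaslavsky, Facing up to arrangements: face-count formulas for partitions of space by hyperplanes, \emph{Mem. Amer. Math. Soc.} 1 (1975), no.~154.

\bibitem{Z} J. \v Zuni\'c, Note on the number of two-dimensional threshold functions, \emph{SIAM J. Discrete Math.} 25 (2011), 1266--1268.

\end{thebibliography}

\end{document}
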